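\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}
\title{The parity of a shifted prime and almost prime tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and let $P^-(n)$ be the least of them. Chen \cite{Che} found infinitely many primes $p$ with $\Omega(p+2)\le2$. His theorem does not say which sign Liouville's function $\lambda(n)=(-1)^{\Omega(n)}$ takes at $p+2$, and this is the standard example of the parity obstruction. Pintz \cite{Pin1} got round the obstruction by letting the shift vary: for some even $d$ with $0<|d|\le16$, one has $\lambda(p+d)=-1$ infinitely often.

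He also proved a version for almost primes. Call a finite set of integers \emph{admissible} if it misses a residue class modulo every prime. Then an admissible $9$-tuple has infinitely many translates consisting of almost primes in which a chosen component has $\lambda=-1$ and some other component is prime. The position of the prime cannot be chosen.

The first of these results was superseded in 2026. OpenAI \cite{OAI1} showed that $\mu(p-1)=1$ infinitely often, and L\"u, Wang and Wu \cite{LWW} showed that $\mu(p+2)$ has mean zero. Lichtman \cite{Lic} and Hughes \cite{Hug} made this quantitative. By \cite[Corollary 10]{Hug},
\begin{equation}
\sum_{p\le x}\lambda(p+d)\ll\pi(x)(\log x)^{-1/2+\eta}
\end{equation}
for all fixed $d\ne0$ and $\eta>0$. The estimates behind these theorems save powers of $\log x$, so they control progressions only to moduli bounded by a power of $\log x$. To produce almost primes by a sieve one needs moduli up to a power of $x$. Such a level of distribution for the parity of $p+d$ occurs as a hypothesis in \cite{Pin2} and \cite{MV}, but we know of no unconditional result of this kind.

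Here we obtain a positive level for suitably weighted primes. As a consequence the shift and the sign can both be prescribed, while any admissible set of further shifts is kept almost prime.

\begin{theorem}\label{th:1}
Let $\cH$ be an admissible set containing $0$, let $d\notin\cH$ be an integer, and let $\varepsilon=\pm1$. There are $c,C>0$ such that, for all large $x$, at least $x(\log x)^{-C}$ primes $p\le x$ satisfy
\[
\lambda(p+d)=\varepsilon\quad\text{and}\quad P^-(p+h)>p^c\ \text{ for every }h\in\cH .
\]
\end{theorem}

For example, there are infinitely many primes $p$ such that $\Omega(p+2)$ is odd and $(p+6)(p+8)$ has a bounded number of prime factors. We also get an analogue of Linnik's theorem for almost all prime moduli.

\begin{theorem}\label{th:2}
Let $d\ne0$ and $K>0$. There is a $C$ such that, for all but $O(Q(\log Q)^{-K})$ primes $q\le Q$, every class other than $0$ and $-d$ modulo $q$ contains primes $p,p'\le q^C$ with $\lambda(p+d)=-1$ and $\lambda(p'+d)=1$.
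\end{theorem}

Both theorems come from the following result of Bombieri--Vinogradov type. As usual, $\tau$ counts divisors and $\omega$ counts distinct prime factors.

\begin{theorem}\label{th:3}
Let $\cH,d,\varepsilon$ be as in Theorem~\ref{th:1}, and let $k,K\ge1$. There are $\theta,\kappa,C>0$ with the following property. For large $x$ put $z=(\log x)^\kappa$. Then there is a weight $0\le w(p)\le\tau(p+d)^2\log p$, supported on the primes $x/2\le p\le3x$ with $\lambda(p+d)=\varepsilon$ and $P^-(p+h)>z$ for all $h\in\cH$, such that $W:=\sum_pw(p)\ge x(\log x)^{-C}$ and
\begin{equation}\label{eq:level}
\sum_{\substack{q\le x^\theta\\P^-(q)>z}}\mu^2(q)k^{\omega(q)}
\max_{(c(c+d),q)=1}\biggl|\sum_{p\equiv c\ (q)}w(p)-\frac Wq\biggr|
\le\frac W{(\log x)^K}.
\end{equation}
\end{theorem}

In Theorem~\ref{th:1} the number $p+d$ itself is not an almost prime. Pintz \cite[Theorem 2]{Pin1} made it one for some $d$ with $0<|d|\le30$. We cannot do this for a prescribed $d$. We record, however, that his argument combined with Maynard's weights \cite{May} lowers the bound.

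\begin{theorem}\label{th:4}
There are $c>0$ and an even $d$ with $2\le d\le16$ such that $\lambda(p+d)=-1$ and $P^-(p+d)>p^c$ for infinitely many primes $p$.
\end{theorem}

The use of small prime factors in problems of this type goes back to Tao \cite{Tao}, Helfgott and Radziwi\l\l\ \cite{HR}, and Pilatte \cite{Pil}. From the determinant method of \cite{OAI2}, developed in \cite{LWW}, \cite{Lic} and \cite{Hug}, we take two ideas: solutions of a determinant equation are joined into paths, and the paths are averaged over a base point.

In those papers the length of a path is a power of $\log x$. In our problem each step brings a modulus of size $x^\theta$, so the length has to be bounded. The new device is a sequence of auxiliary prime factors of $p+d$, each about the square of the previous one. Every application of Cauchy's inequality doubles the path and uses up one of them, and this keeps the determinant of the two ends below a power of $\log x$. After boundedly many steps there are far more paths than possible ends, and one more application of Cauchy's inequality gives the saving.

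The only recent result used in the proofs is Lemma~\ref{lem:H}, taken from the preprint \cite{Hug}. It is needed only for the lower bound on $W$.

\section{A bilinear estimate}

Throughout, $x\to\infty$, $L=\log x$, and $n\sim N$ means $N<n\le2N$. We fix $d$, $\cH$, $k$ and a large integer $s$, and put
\begin{equation}
Z=L^{10s},\qquad z=L^\kappa,\qquad r=\lceil30\log L\rceil .
\end{equation}
Here $\kappa$ is large and $\theta$ is small in terms of $d,\cH,k,s$. Implied constants may depend on all fixed parameters. However, an \emph{exponent} $O(1)$ in Section~3 does not depend on $\kappa$, and an exponent $O_k(1)$ depends only on $k$.

Let $\cP$ be the set of primes $p\equiv1\pmod5$ with $L^{1/4}<\log p\le L^{1/2}$. Its reciprocal sum is $\frac1{16}\log L+o(1)$, so the products of $r$ distinct primes of $\cP$ have reciprocal sum at least $500^{-r}$. They occupy fewer than $L$ dyadic intervals. We can therefore choose $H$ so that the set $\mathcal A$ of such products $a\sim H$ satisfies
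\begin{equation}
\sum_{a\in\mathcal A}\frac1a\ge L^{-200}.
\end{equation}
For $1\le j<s$ let $\cB_j$ be the set of primes $b\equiv2\pmod5$ with
\begin{equation}
b\sim H_j:=(H/Z^2)^{2^{j-1}}.
\end{equation}
These sets are disjoint, and their elements satisfy $L^{1/4}<\log b<L^{3/5}$.

Let $\psi_0(u)=1$ if $\prod_{h\in\cH}(u+h)$ has no prime factor up to $z$ and $u$ has none in $\cP$, and let $\psi_0(u)=0$ otherwise. For squarefree $q\le x^\theta$ with $P^-(q)>z$, take any class $c_q$ with $(c_q(c_q+d),q)=1$ and any real $\epsilon_q$ with $|\epsilon_q|\le k^{\omega(q)}$. Summing over these $q$, put
\begin{equation}
\psi(u)=\sum_q\epsilon_q\Bigl(1_{u\equiv c_q\,(q)}-\frac1q\Bigr),\qquad
\psi_*(u)=\sum_qk^{\omega(q)}\Bigl(1_{u\equiv c_q\,(q)}+\frac1q\Bigr).
\end{equation}
Then $|\psi|\le\psi_*$, and expanding the fourth power gives
\begin{equation}\label{eq:fourth}
\sum_{u\ll x}\psi_*(u)^4\ll xL^{O_k(1)}.
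\end{equation}

\begin{theorem}\label{th:5}
Let $s\ge s_0(k)$, and suppose that
\[
MN\asymp x,\qquad x^{1/50}\ll N\ll x^{1/2},\qquad ZL^{-10}\ll N/N'\ll Z .
\]
Let $\alpha(m),\beta(n),\gamma(h),\phi(l)$ be bounded by $1$ and supported on $m\sim M$, $n\sim N$, $h\sim N'$, $l\sim U$. Suppose that $\gamma$ and $\phi$ vanish on the multiples of the primes of $\cP$, and that $\phi$ vanishes on the multiples of the primes of each $\cB_j$. Then
\[
S_0:=\sum_{\substack{mn+d=ab_1\cdots b_{s-1}hl\\a\in\mathcal A,\ b_j\in\cB_j}}
\alpha(m)\beta(n)\gamma(h)\phi(l)\,\psi_0(mn)\psi(mn)\ll xL^{-2s}.
\]
\end{theorem}

This will be proved in Section~3. We first quote three known results.

\begin{lemma}\label{lem:BV}
For fixed $K,\eta>0$,
\[
\sum_{q\le y^{1/2-\eta}}\tau(q)^K\max_{y'\le y}\max_c
\biggl|\sum_{\substack{n\le y'\\n\equiv c\ (q)}}\lambda(n)\biggr|\ll\frac y{(\log y)^K}.
\]
\end{lemma}

Without the factor $\tau(q)^K$ this is the Bombieri--Vinogradov theorem for $\lambda$, see \cite[Lemma 3]{Pin1}. The factor is inserted by Cauchy's inequality and the trivial bound $O(y/q)$.

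\begin{lemma}[{\cite[Lemma 6.3]{IK}}]\label{lem:FL}
For each $k'\ge2$ there is a $C$ with the following property. For $y\ge2$ there are lower bound sieve weights $\mu^-(q)$ for the primes up to $y$, bounded by $1$ and supported on $q\le y^C$, such that
\[
\sum_q\mu^-(q)\nu(q)\ge\frac12\prod_{p\le y}(1-\nu(p))
\]
for every multiplicative $\nu$ with $0\le\nu(p)\le\min(1-1/k',\,k'/p)$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 12]{Hug}}]\label{lem:H}
For every $K'>0$ there are $K_0$ and $\kappa_0$ with the following property. Let $\mathcal T$ be the set of products $p_0\cdots p_{K_0-1}$ of primes with $16^iL^{1/10}<\log p_i\le2\cdot16^iL^{1/10}$. Let $L^{\kappa_0}\le z_1\le\exp(L^{9/10})$, and put
\[
\Lambda^\sharp(n)=\prod_{p\le z_1}\frac p{p-1}1_{p\nmid n}.
\]
Then, uniformly for completely multiplicative $\chi$ with $|\chi|\le1$,
\[
\sum_h\biggl|\sum_{\substack{a\in\mathcal T\\ah-d\sim x}}\chi(a)(\Lambda-\Lambda^\sharp)(ah-d)\biggr|\ll xL^{-K'}.
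\]
\end{lemma}

This is the case $c=2$, $\vartheta=1/4$, $\kappa=1/10$ in the notation of \cite{Hug}.

Sieve conditions at primes up to $\exp(L^{3/5})$ will be treated by Bonferroni's inequalities. If $\varpi$ is the number of primes at which such a condition fails and $R=\lceil L^{1/3}\rceil$, then
\begin{equation}\label{eq:bonf}
1_{\varpi=0}=\sum_{i<R}(-1)^i\binom\varpi i+O\biggl(\binom\varpi R\biggr),
\qquad\binom\varpi R\le2^{-R}3^\varpi .
\end{equation}
Each binomial coefficient here is a sum of $x^{o(1)}$ congruence conditions to moduli $x^{o(1)}$. We write $\widehat\ZZ=\prod_p\ZZ_p$ and give it the Haar probability measure.

\begin{lemma}\label{lem:cof}
Let $x^{1/3}\le Y\le4x$ and let $I\subset[1,Y]$ be an interval. Let $\cE\subset\widehat\ZZ$ be obtained by excluding $O(1)$ classes modulo each prime up to $\exp(L^{3/5})$. Let $\Phi$ be a linear combination of indicators of classes to moduli $q\le x^{1/10}$, in which the coefficients belonging to $q$ have absolute sum at most $(L\tau(q))^{O(1)}$. Then for every $K$,
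\[
\sum_{y\in I\cap\cE}\Phi(y)=|I|\,\EE(1_\cE\Phi)+O(YL^{-K}),\qquad
\sum_{y\in I\cap\cE}\lambda(y)\Phi(y)\ll YL^{-K}.
\]
\end{lemma}

\begin{proof}
Insert \eqref{eq:bonf}. All moduli are now at most $Y^{1/3}$, with divisor-bounded multiplicities. Count the integers in each class, or apply Lemma~\ref{lem:BV}. Let $\Phi_*$ be $\Phi$ with its coefficients replaced by their absolute values. The error term of \eqref{eq:bonf} contributes $\ll Y2^{-R}\EE(3^\varpi\Phi_*)+Y^{1/2}$. This suffices, since $\EE9^\varpi$ and $\EE\Phi_*^2$ are at most $L^{O(1)}$.
\end{proof}

For an integer $t\ne0$ let $\mathcal M_t$ be the set of $(\bx,\by)\in\widehat\ZZ^2\times\widehat\ZZ^2$ with $\by$ primitive and $x_1y_2-x_2y_1=t$. Choose $\by$ uniformly, and then $\bx$ uniformly on the line of solutions. This defines a probability $\PP$ on $\mathcal M_t$, which is a product over the primes. For $p\nmid t$ the factor at $p$ is the $SL_2(\ZZ_p)$-invariant measure on the matrices of determinant $t$.

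\begin{lemma}\label{lem:eq}
Let $0<|t|\le x^{o(1)}$, $V_1V_2=x^{1+o(1)}$ and $x^{1/60}\le V_2\le V_1x^{o(1)}$. Let $\mathcal R_i\subset[V_i,O(V_i)]^2$ be convex. There is a number $0\le\mathfrak V\ll V_1V_2$ such that, for every set $\cE\subset\mathcal M_t$ defined by congruences modulo $q$,
\[
\#\bigl(\cE\cap\ZZ^4\cap(\mathcal R_1\times\mathcal R_2)\bigr)
=\mathfrak V\,\PP(\cE)+O(q^{C_0}x^{1-c_0}).
\]
The constants $C_0,c_0>0$ are absolute.
\end{lemma}

\begin{proof}
We may suppose that $\cE$ is a single nonempty class. Write $V=V_2$. For each primitive $\by$ in the given class, the permitted $\bx$ form a progression with difference $q\by$. Thus $\rho=x_1/y_1$ runs through a set $\rho(\by)+q\ZZ$, and $\bx=\rho\by+O(|t|/V)$. We claim that, if $\by$ is restricted to any square in $[V,O(V)]^2$ and $1\le h\le V^{1/4}$, then
\begin{equation}\label{eq:weyl}
\sum_{\by}e^{2\pi ih\rho(\by)/q}\ll q^{O(1)}h^{1/2}V^{3/2}x^{o(1)}.
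\end{equation}

Apply to $\bx$ and $\by$ a matrix of $SL_2(\ZZ)$, with entries at most $q^{O(1)}$, which makes $\by\equiv(0,1)\pmod q$. Apart from $O(1)$ vectors with $y_1=0$, this changes $\rho$ by $O(q^{O(1)}|t|/V)$, which is harmless. If $x_2\equiv c\pmod q$ in the new coordinates, then
\[
\frac\rho q\equiv\frac{t\,\overline{y_2}}{qy_1}+\frac cq\pmod1 .
\]
For fixed $y_1$, the variable $y_2$ runs through an interval, subject to $(y_2,qy_1)=1$ and $y_2\equiv1\pmod q$. Detect the last condition by additive characters, complete the sum, and use Weil's bound for Kloosterman sums. Summation over $y_1$ gives \eqref{eq:weyl}.

Now cut the range of $(\by,\rho)$ into $O(\eta^{-3})$ boxes of relative side $\eta=V^{-1/20}$. In each box count the $\by$ by M\"obius inversion, and the $\rho$ by \eqref{eq:weyl} and the Erd\H os--Tur\'an inequality. The box contains
\[
\frac6{\pi^2}\,\PP(\cE)\cdot\text{volume}+O\bigl(q^{O(1)}V_1V^{3/4}x^{o(1)}\bigr)
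\]
points. By convexity, only $O(\eta^{-2})$ boxes lie next to the boundary of the set $\{\by\in\mathcal R_2,\ \rho\by\in\mathcal R_1\}$. The lemma follows, with $\mathfrak V$ equal to $6/\pi^2$ times the volume of this set.
\end{proof}

\section{Proof of Theorem~\ref{th:5}}

We may suppose that all coefficients are real. Put $\phi_s=\phi$, $U_s=U$ and
\[
\phi_j=1_{\cB_j}*\phi_{j+1},\qquad U_j=H_jU_{j+1}\qquad(1\le j<s).
\]
At each integer the convolution has at most one nonzero term. Hence $|\phi_j|\le1$, and $\phi_j$ is supported in $I_j=(U_j,2^sU_j]$. We may assume that $HU_1N'\asymp x$, since otherwise $S_0$ is empty. Put $\cN_0=x$ and $\cN_j=H^{2^{j-1}}U_jN$ for $j\ge1$. Then
\begin{equation}\label{eq:N}
\cN_1\asymp xN/N',\qquad\cN_{j+1}=Z^{2^j}\cN_j\quad(1\le j<s).
\end{equation}

A \emph{link} is a solution of
\[
aXY'-X'Y=d,\qquad a\in\mathcal A,\quad X\in I_1,\quad Y\sim N,\quad X'\sim M,\quad Y'\sim N',
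\]
such that $XY'$ has no prime factor in $\cP$ and $\psi_0(X'Y)=1$. We call $u=X'Y$ its \emph{value} and $a$ its \emph{label}. The value determines the label, which is the $\cP$-part of $u+d$.

We now define \emph{chains} of level $j$ for $0\le j\le s$. Every chain has a \emph{boundary} $(A,B;X,Y;X',Y')$, with \emph{ends} $(X,Y)$ and $(X',Y')$, and a \emph{determinant}
\[
t=AXY'-BX'Y\ne0 .
\]
A chain of level $0$ is a link, with $A=a$ and $B=1$. Put $\cB_0=\{1\}$. A chain of level $j+1$ consists of an element $b\in\cB_j$ and an ordered pair of chains of level $j$, its \emph{halves}, whose boundaries have the form
\[
(A_i,B_i;\,bX_i,Y_i;\,X_0,Y_0),\qquad X_i\in I_{j+1}\quad(i=1,2).
\]
Its boundary is $(A_1B_2,A_2B_1;X_1,Y_1;X_2,Y_2)$, and we require its determinant $t$ to be nonzero. If the halves have determinants $t_1,t_2$, then
\begin{equation}\label{eq:down}
tX_0=t_1A_2X_2-t_2A_1X_1,\qquad tbY_0=t_1B_2Y_2-t_2B_1Y_1 .
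\end{equation}
By the second identity and induction, $t\ll Z^{2^j-1}$ at level $j$. We take $\kappa$ so large that $|t|<z$ at all levels.

A chain $C$ of level $j$ contains $2^j$ links. Let $\Psi(C)$ be the product of $\psi(u)$ over their values. Summing over the chains of level $j$, define
\begin{align*}
S_j&=\sum_C\Psi(C)\,\phi_j(X)\beta(Y)\phi_j(X')\beta(Y')&&(1\le j\le s),\\
\Delta_j&=\sum_{\partial}\Bigl(\sum_{C\text{ with boundary }\partial}\Psi(C)\Bigr)^2&&(0\le j\le s).
\end{align*}
We claim that
\begin{equation}\label{eq:CS}
S_j^2\ll\frac{\cN_j^2}{\cN_{j+1}}\bigl(|S_{j+1}|+\Delta_j\bigr)\qquad(0\le j<s).
\end{equation}

For $j\ge1$, open the convolution $\phi_j(X)$ and apply Cauchy's inequality with $X',Y',b$ outside. There are $O(U_jNH_j)=O(\cN_j^2/\cN_{j+1})$ such triples. For $j=0$ do the same with the $O(MN')$ pairs $(X',Y')=(m,h)$. When the square is expanded, the terms with $t\ne0$ give exactly $S_{j+1}$.

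If $t=0$, then $t_1B_2Y_2=t_2B_1Y_1$ by \eqref{eq:down}. All prime factors of $B_iY_i$ exceed $z$, so $t_1=t_2$ and $B_1Y_1=B_2Y_2$. It follows that $A_1X_1=A_2X_2$. Comparing $\cP$-parts, we see that the two halves have the same boundary. These terms therefore contribute at most $\Delta_j$, and \eqref{eq:CS} is proved.

\begin{lemma}\label{lem:count}
{\rm(i)} For $1\le j\le s$ and $J=2^j$, there are $O(\cN_jZ^{J/2}L)$ chains of level $j$.

{\rm(ii)} The chains of level $s$ have only $O(\cN_sZ^{-2^s})$ different boundaries.
\end{lemma}

\begin{lemma}\label{lem:key}
For $1\le j\le s$ and $J=2^j$, we have $\Delta_j\ll\cN_jZ^{3J/5}$.
\end{lemma}

These lemmas imply the theorem. By Cauchy's inequality over the boundaries,
\[
S_s^2\ll\cN_sZ^{-2^s}\Delta_s\ll\cN_s^2Z^{-2^{s+1}/5}.
\]
Next, $\Delta_j/\cN_{j+1}\ll Z^{-2^{j+1}/5}$ for $0\le j<s$. For $j\ge1$ this follows from Lemma~\ref{lem:key} and \eqref{eq:N}. For $j=0$, note that at most $\tau(u)\tau(u+d)$ links have the value $u$. So \eqref{eq:fourth} gives $\Delta_0/\cN_1\ll L^{O_k(1)}/Z$, which is enough for $s\ge s_0(k)$. Downward induction in \eqref{eq:CS} now gives $S_j\ll\cN_jZ^{-2^j/5}$. The case $j=0$ is Theorem~\ref{th:5}.

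\medskip
To prove the lemmas we parametrize the chains of level $j\ge1$. The \emph{type} of a chain, or of a pair of chains with a common boundary, is the list of all its labels, all its primes $b$, and the determinants of all its subchains. There are $x^{o(1)}$ types. Fix one which occurs, and let $(A,B;X,Y;X',Y')$ denote the boundary.

By repeated use of \eqref{eq:down}, the two $X$-entries of every subchain become linear forms in $X,X'$, and its two $Y$-entries become linear forms in $Y,Y'$. The coefficients are rational, of height $x^{o(1)}$. Conversely, \eqref{eq:down} and the determinant equation of a chain imply those of its halves. Put
\[
\bx=(X,X'),\qquad\by=(BY,AY').
\]
A common prime factor of $y_1$ and $y_2$ would divide $t$ and exceed $z$, so $\by$ is primitive. The chains, or pairs, of the given type thus correspond exactly to the integral points of $\mathcal M_t$ which satisfy the following three conditions.
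\begin{itemize}
\item They lie in a region as in Lemma~\ref{lem:eq}, with $V_1V_2=\cN_j$. This expresses the restrictions on size.
\item They lie in the set $\cE_0$ on which all entries of all subchains are integral. This set is defined by congruences to a modulus $x^{o(1)}$.
\item They lie in the subset $\cE\subset\cE_0$ on which every link satisfies its sieve conditions at the primes $p\le z$ and $p\in\cP$.
\end{itemize}
Both $\cE_0$ and $\cE$ are products of local conditions.

Call a prime \emph{special} if it divides a label, a prime $b$ or a determinant of the type. There are $O(\log L)$ special primes. Passing from a chain to its first half changes the $X$-entries by a matrix of determinant $bt_1A_2/t$, and the $Y$-entries by a matrix of determinant $t_1B_2/(tb)$. The second half is similar. Hence at a prime which is not special, the entries of each link are uniformly distributed on the quadric $aXY'-X'Y=d$.

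We have $\PP(B\mid y_1,\ A\mid y_2)\le1/(AB)$. Now let $b$ be the prime belonging to a subchain. The primes belonging to larger subchains lie in other sets $\cB_i$, so the $Y$-entries of this subchain form a uniformly distributed primitive vector modulo $b$. By \eqref{eq:down}, integrality at $b$ has probability at most $1/(b+1)$. Therefore
\begin{equation}\label{eq:mass}
\PP(\cE_0)\le\frac1{AB}\prod_{b\text{ distinct}}\frac1b .
\end{equation}
The right side has sum $O(1)$ over the primes $b$ and the labels of one chain. There are $L^{O(1)}$ choices for the determinants. Given $A$ and $B$, there are at most $J^{rJ}=L^{O(1)}$ choices for the labels of a second chain. So for the types of pairs,
\begin{equation}\label{eq:total}
\sum_{\text{all types}}\PP(\cE_0)\le L^{O(1)},\qquad
\sum_{\mu(AB)=0}\PP(\cE_0)\le L^{O(1)}e^{-L^{1/4}}.
\end{equation}
For the second bound, note that two labels of the first chain then share a prime of $\cP$.

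\begin{proof}[Proof of Lemma~\ref{lem:count}]
(i) Fix the primes $b$ and the determinants, and let $T$ be the absolute value of the product of the determinants. In addition to the conditions used in \eqref{eq:mass}, we keep the following ones at the primes dividing $T$. For every subchain of level at least $2$, the entries $Y_1,Y_2$ are units and
\begin{equation}\label{eq:cong}
t_1B_2Y_2\equiv t_2B_1Y_1\pmod t .
\end{equation}
Their probability depends on the labels only modulo $T^2\le L^{O(1)}$. After applying Lemma~\ref{lem:eq}, we extend the sum over each label to all $a\sim H$ coprime to $T$. Up to a constant factor, we may then treat the labels as independent uniform units modulo $T^2$.

Reveal $Y,Y',A,B$, and then the pairs $(B_1,B_2)$ of the subchains, from the top down. When we reach a subchain of level at least $2$, its entries $Y_1,Y_2$ are known. The data revealed so far depend on its labels only through $A_1B_2$ and $A_2B_1$. Since $A_1,B_1,A_2,B_2$ are products of disjoint nonempty sets of labels, $(B_1,B_2)$ is still uniform. Hence \eqref{eq:cong} has conditional probability at most $(t,t_1)/\varphi(|t|)$.

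Multiply these bounds and sum over the determinants from the bottom up. Since $\tau(|t|)=L^{o(1)}$, each of the $J/2$ determinants of level $1$ contributes $ZL^{o(1)}$, and each higher one contributes $L^{o(1)}$. This proves (i).

(ii) By Lemma~\ref{lem:eq}, there are $O(\cN_s/(AB))$ boundaries with given $A,B,t$. There are $O(Z^{2^s})$ values of $t$. Each of $A$ and $B$ is a product of $R_0=2^{s-1}r$ primes of $\cP$. Separating the squarefree values, we find
\[
\sum_A\frac1A\le\frac{(\log L)^{R_0}}{R_0!}+Le^{-L^{1/4}}\ll2^{-sR_0}\le Z^{-2^s},
\]
because $2^r\ge L^{20}$. The same holds for $B$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We have $\Delta_j=\sum\Psi(C)\Psi(C')$, summed over the pairs with a common boundary. Fix a type which occurs, and let $u_1,\dots,u_{2J}$ be the values of its links, regarded as functions on $\cE_0$. Let $\PP'$ and $\EE'$ denote probability and expectation conditional on $\cE$. Different primes remain independent under $\PP'$.

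The two substitutions
\[
(X,X')\mapsto(X+\xi BY,\,X'+\xi AY'),\qquad
(Y,Y')\mapsto(Y+\xi AX,\,Y'+\xi BX')
\]
preserve the determinant. By \eqref{eq:down}, they induce substitutions of the same kind on the halves. The parameters are $\xi bA_2,\ \xi bA_1$ for the first, and $\xi B_2/b,\ \xi B_1/b$ for the second. On a link with label $a$, the parameters are therefore
\begin{equation}\label{eq:par}
\xi a'b'\quad\text{and}\quad\xi a''/b',\qquad\text{where }a'a''=AB/a,
\end{equation}
and $b'$ is the squarefree product of the primes $b$ above the link. Substitutions with parameter $\xi_0$ on the link itself change its value by $\xi_0aYY'$ and $\xi_0aXX'$ respectively, in terms of its own entries.

Call two links \emph{parallel} if the two $Y$-forms of one are proportional, in some order, to those of the other. We need four facts. In (b)--(d), $p>z$ and $c,c'\not\equiv0,-d\pmod p$.

\smallskip
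(a) \emph{Parallel links have equal values.}
The second substitution shows that their $X$-forms are proportional in the same order. If the values are $u$ and $u'$, then $u'$ and $u'+d$ are constant multiples of $u$ and $u+d$ in some order. As $u$ is not constant on the quadric, either $u'=u$ or $u'=-u-d$. The second case is impossible, since the type occurs and values of links are $\asymp x$.

\smallskip
(b) \emph{If $p$ is not special, then $\PP'(u_i\equiv c\ (p))=1/p+O(1/p^2)$.}
The quadric of the link has $p^3-p$ points modulo $p$. Those with $u_i=c$ form a torus with $(p-1)^2$ points: $Y,Y'$ are nonzero, $X'=c/Y$ and $aX=(c+d)/Y'$. The sieve conditions at $p$ at most forbid the vanishing of $O(1)$ nonzero linear forms in $X,X'$ or in $Y,Y'$. They remove $O(p^2)$ points of the quadric and $O(p)$ points of the torus.

\smallskip
(c) \emph{If the links $i,i'$ are not parallel, then $\PP'(u_i\equiv c,\ u_{i'}\equiv c'\ (p))\ll p^{-2}$, except for $O(L)$ primes which depend only on the type.}
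One $Y$-form of the link $i'$ is a combination of the two $Y$-forms of the link $i$ with both coefficients nonzero. Exclude the special primes and the primes dividing the numerators of these coefficients. The form then vanishes at some point of the torus in (b), and at that point $u_{i'}\in\{0,-d\}$. Hence on the torus $YY'(u_{i'}-c')$ is a nonzero polynomial of degree at most $2$ in $Y,Y'$. It has $O(p)$ zeros.

\smallskip
(d) \emph{If $AB$ is squarefree, then $\PP'(u_i\equiv c\ (p))\ll1/p$ for special $p$ too.}
Use the notation \eqref{eq:par} for the link $i$. If $p\nmid a'b'$, take the first substitution with $\xi\in\ZZ_p$. If $p\mid a'$, then $p\nmid a''$ and $p$ is none of the primes $b$, and we take the second with $\xi\in\ZZ_p$. If $p\mid b'$, take the second with $\xi\in p\ZZ_p$. In each case the substitution preserves the measure and $\cE_0$, and its parameter $\xi_0$ on the link $i$ runs through $\ZZ_p$.

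Along an orbit all entries are linear in $\xi_0$. So if the orbit meets $\cE$, the sieve conditions exclude only $O(1)$ residues of $\xi_0$. The value $u_i$ is also linear in $\xi_0$. If $p$ divides its slope, then $p$ divides $aXX'YY'=u_i(u_i+d)$, and $u_i\not\equiv c$. Otherwise $u_i\equiv c$ for just one residue of $\xi_0$. This proves (d).

\smallskip
Call $p$ \emph{ordinary} if it is not special and is not excluded in (c) for any two links. The other primes above $z$ have reciprocal sum $O(L/z)$. Expand $\EE'\prod_i\psi_*(u_i)$, choosing for each $i$ a modulus $q_i$ and one of the two summands. Each term is a product over the primes. If $I=\{i:p\mid q_i\}$ is not empty, the factor at $p$ is $k^{|I|}\pi_p$, where $\pi_p\le1$ and:
\begin{itemize}
\item $\pi_p\le1/p+O(1/p^2)$ if $p$ is not special;
\item $\pi_p\ll1/p$ if $AB$ is squarefree;
\item $\pi_p\ll1/p^2$ if $p$ is ordinary and $I$ contains two links which are not parallel.
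\end{itemize}
Since there are only $O(\log L)$ special primes, we get for every type
\begin{equation}\label{eq:crude}
\EE'\prod_i\psi_*(u_i)\le L^{O(1)}.
\end{equation}

Suppose that $AB$ is squarefree and that some link, say the first, is parallel to no other. Expand $\EE'\prod_i\psi(u_i)$ according to the moduli. The terms in which a prime factor of $q_1$ is not ordinary, or divides another $q_i$, contribute at most $L^{O(1)}/z$ by the bounds above. In the other terms the first factor is independent of the rest, and by (b) its mean is $O(L/(zq_1))$. So in this case
\begin{equation}\label{eq:single}
\EE'\prod_i\psi(u_i)\ll L^{O(1)}/z .
\end{equation}

Call the remaining types with $AB$ squarefree \emph{matched}. The labels within one chain are distinct, and hence so are the values. By (a), the links of a matched type fall into $J$ parallel pairs, each with one link in $C$ and one in $C'$. Therefore
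\begin{equation}\label{eq:matched}
\EE'\prod_i\psi_*(u_i)\ll\prod_{z<p\le x}\Bigl(1+\frac{(2k+k^2)J}p+O(p^{-2})\Bigr)\ll L^{3k^2J}.
\end{equation}

In a matched pair the values of $C'$ are a permutation of those of $C$. Each prime $b$ of $C'$ divides $u+d$ for a specified link, which leaves at most $L$ choices for it. By induction on the level, a chain is determined by its primes $b$, its ordered list of values and either one of its ends. Thus each $C$ has at most $J!\,L^J$ partners $C'$. By Lemma~\ref{lem:count}(i), there are $O(\cN_jZ^{J/2}L^{2J})$ matched pairs.

It remains to pass from the measure to the integers. Detect $\cE$ inside $\cE_0$ by \eqref{eq:bonf}, and expand the weights. This produces $x^{O(J\theta)}$ congruence conditions to moduli $x^{O(J\theta)}$. If $2^s\theta$ is small enough, Lemma~\ref{lem:eq} gives, for the pairs of a given type,
\begin{align}\label{eq:transfer}
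\sum\Psi(C)\Psi(C')={}&\mathfrak V\,\PP(\cE)\,\EE'\prod_i\psi(u_i)\\
&+O\bigl(\cN_j\PP(\cE_0)2^{-R}L^{O(1)}+x^{1-c_0/2}\bigr).\notag
\end{align}
For the error term we used Cauchy's inequality and the bounds
\[
\EE(9^\varpi\mid\cE_0)\le L^{O(1)},\qquad
\EE\Bigl(\prod_i\psi_*(u_i)^2\Bigm|\cE_0\Bigr)\le L^{O(1)}.
\]
The first holds because a prime which is not special is counted by $\varpi$ with probability $O(1/p)$. The second is proved like \eqref{eq:crude}.

By \eqref{eq:total}, the errors in \eqref{eq:transfer} have sum $O(\cN_j)$ over all types. Formula \eqref{eq:transfer} also holds with $\psi$ replaced by $1$. So the sum of $\mathfrak V\,\PP(\cE)$ over the matched types is the number of matched pairs, up to $O(\cN_j)$. Combining \eqref{eq:total} with \eqref{eq:crude}--\eqref{eq:transfer}, we obtain
\[
\Delta_j\ll\cN_j\bigl(1+L^{O(1)}/z+Z^{J/2}L^{(3k^2+2)J}\bigr).
\]
This proves the lemma when $s\ge3k^2+2$ and $\kappa$ is large.
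\end{proof}

\section{Proofs of Theorems~\ref{th:1}--\ref{th:3}}

To apply Theorem~\ref{th:5} we need $p+d$ to have a divisor close to any given size. Put $\sigma_i=0.06\cdot0.9^iL$. For each $i\ge0$ with $0.9\sigma_i\ge\log L$, choose a prime $p_i\equiv3\pmod5$ with $0.9\sigma_i<\log p_i\le\sigma_i$. Let $\mathcal G$ be the set of all products $\prod_ip_i$ obtained in this way. There are at most $9.5\log L$ indices, and each range of primes has reciprocal sum between $1/40$ and $1$. Hence the elements of $\mathcal G$ are at most $x^{0.6}$, and their reciprocal sum lies between $L^{-36}$ and $1$. The next lemma is the usual greedy argument for well-factorable weights.

\begin{lemma}\label{lem:greedy}
If $1\le T\le x^{0.54}$, then $1_{\mathcal G}$ is a sum of at most $L^7$ convolutions $\gamma_1*\gamma_2$ of indicator functions, with $\gamma_1$ supported in $(TL^{-10},T]$.
\end{lemma}

\begin{proof}
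Start with the remainder $\log T$ and go through $i=0,1,\dots$. If the remainder is at least $\sigma_i$, select $p_i$ and subtract $\log p_i$. By induction, the remainder lies in $[0,9\sigma_i]$ before step $i$, so it ends below $10\log L$. Each decision depends only on the primes already selected. We therefore get one convolution for each set of selected indices, and there are at most $2^{9.5\log L}\le L^7$ such sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
We choose $s$ large in terms of $k$ and $K$, then $\kappa$ and $\theta$, and last the exponent $K'$ of Lemma~\ref{lem:H}, which fixes $\mathcal T$. Let $\varrho$ be the indicator of the integers without prime factors in $\cP\cup\cB_1\cup\dots\cup\cB_{s-1}$. Put
\[
g_0=1_{\mathcal A}*1_{\cB_1}*\cdots*1_{\cB_{s-1}}*1_{\mathcal G}*1_{\mathcal T},\qquad g=g_0*\varrho .
\]
The factors from $\mathcal A$ and the $\cB_j$ are determined by the argument of $g$, so $0\le g\le\tau^2$. The function $g_0$ is supported on integers $e\le x^{0.61}$ with $P^-(e)>L$, and
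\begin{equation}\label{eq:g0}
L^{-236-s}\ll\sum_e\frac{g_0(e)}e\ll1 .
\end{equation}
Fix a smooth $f$ with $1_{[1,2]}\le f\le1_{[1/2,3]}$, and define
\[
w(p)=f(p/x)\,\psi_0(p)\,g(p+d)\,\frac{1+\varepsilon\lambda(p+d)}2\,\log p .
\]
For suitable $\epsilon_q$ and $c_q$, the left side of \eqref{eq:level} equals $\sum_pw(p)\psi(p)$. Since $s$ is large, it is enough to prove that
\begin{equation}\label{eq:two}
\sum_pw(p)\psi(p)\ll xL^{O_k(1)-4s/3},\qquad W\gg xL^{-238-s}.
\end{equation}
Prime powers are negligible in both sums, so we may replace $\log p$ by $\Lambda(u)$. For the first bound we apply Vaughan's identity with both cut-offs equal to $x^{1/50}$.

\smallskip
\emph{The Type I sums.} Write $u+d=ey$ and fix $e$. After partial summation, we have sums over $y$ as in Lemma~\ref{lem:cof}. Here $Y=4x/e$, the set $\cE$ is defined by $\psi_0(u)\varrho(y)=1$, and
\[
\Phi(y)=\psi(u)\sum_{\substack{m\mid u\\m\le x^{1/25}}}a_m,\qquad|a_m|\le L .
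\]
The sums containing $\lambda(y)$ are negligible. In the main term of the others, condition on $\cE$ and on $m\mid u$. This event has probability at most $1/m$, because $(e,d)=1$.

If $(q,em)=1$, then $u\equiv c_q\pmod q$ has conditional probability $(1+O(L/z))/q$. If $(q,em)>1$, it has probability $0$, and these moduli satisfy $\sum k^{\omega(q)}/q\ll L^{O_k(1)}/z$. Thus $\EE(1_\cE\Phi)\ll L^{O_k(1)}/z$. By \eqref{eq:g0}, the Type I sums are $O(xL^{O_k(1)}/z)$, which is acceptable.

\smallskip
\emph{The Type II sums.} Here $u=mn$, with one coefficient bounded by $O(L)$ and the other by $\tau$. Split into dyadic ranges $m\sim M$, $n\sim N$, naming the variables so that $N\le M$. Then $x^{1/50}\ll N\ll x^{1/2}$. Apply Lemma~\ref{lem:greedy} with $T=NL^{10}/Z$, and put
\[
\gamma=\gamma_1,\qquad\phi=\gamma_2*1_{\mathcal T}*\varrho .
\]
In the term containing $\lambda(u+d)$ we multiply both by $\lambda$, noting that $\lambda$ is constant on $\mathcal A$ and on each $\cB_j$.

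Discard the terms in which one of $\tau(m),\tau(n),\tau(l)$ exceeds $L^{s/6}$. By \eqref{eq:fourth} and H\"older's inequality, they contribute
\[
\ll L^{1-4s/3}\sum_{x/2\le u\le3x}\tau(u)^{10}\tau(u+d)^{10}\psi_*(u)\ll xL^{O_k(1)-4s/3}.
\]
In the remaining terms, the product of the suprema of the coefficients is $O(L^{1+s/2})$. Split $h$ and $l$ dyadically, and separate the variables in $f(mn/x)$ by Mellin inversion. Theorem~\ref{th:5} then gives a total of $O(xL^{O_k(1)-3s/2})$. This proves the first bound in \eqref{eq:two}.

\smallskip
\emph{The lower bound for $W$.} Put $F(u)=\prod_{h\in\cH\setminus\{0\}}(u+h)$. Restrict the sum to $u\sim x$, and use the inequality
\[
\psi_0(p)\ge\sum_{q\mid F(p)}\mu^-(q),
\]
with the weights of Lemma~\ref{lem:FL} for $y=z$ and $k'=2|\cH|$. This gives $z^{O(1)}$ sums over progressions $u\equiv c\pmod q$ with $q\le z^{O(1)}$.

In each of them write $u+d=ah$ with $a\in\mathcal T$. As $\lambda$ is constant on $\mathcal T$, the weight that remains is a function of $h$ alone, and it is at most $\tau(h)$. Since $(a,q)=1$, the indicator of $ah\equiv c+d\pmod q$ equals $\sum_{\chi\bmod q}c_\chi(h)\chi(a)$ with $|c_\chi(h)|\le1$. Remove the factor $\tau(h)$ by Cauchy's inequality and the trivial bound, and apply Lemma~\ref{lem:H} with $z_1=\max(z,L^{\kappa_0})$. We may then replace $\Lambda$ by $\Lambda^\sharp$, with a total error $O(xz^{O(1)}L^{-K'/2})$. This is negligible for large $K'$.

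Now write $u+d=ey$ and apply Lemma~\ref{lem:cof} for each $e$. The part containing $\lambda(y)$ is again negligible. Given that $u$ has no prime factor up to $z_1$, the events $p\mid F(u)$ for $p\le z$ are independent. Such an event has probability $0$ if $p\mid e$, because $d\notin\cH$ and $p>L$. Otherwise its probability is $(\nu_p-1)/(p-1)$, where $\nu_p<p$ is the number of classes occupied by $\cH$ modulo $p$. So Lemma~\ref{lem:FL} applies. Since $\varrho$ has mean at least $1/L$, the contribution of $e$ is
\[
\gg g_0(e)\,\frac xe\,L^{-1}(\log z)^{-|\cH|}.
\]
The second bound in \eqref{eq:two} now follows from \eqref{eq:g0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Apply Theorem~\ref{th:3} with $k=|\cH|$ and $K=k+1$. Sift the numbers $F(p)$, weighted by $w(p)$, by the primes in $(z,x^{2c}]$. Modulo each such prime, $F$ has $k-1$ roots, none of which is $0$ or $-d$. If $c$ is small enough, the sieve of Lemma~\ref{lem:FL} has level at most $x^\theta$. By \eqref{eq:level}, the total weight of the primes that remain is at least
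\[
\frac W2\prod_{z<p\le x^{2c}}\Bigl(1-\frac{k-1}p\Bigr)-WL^{-k-1}\gg WL^{-k}.
\]
These primes have the required properties. Since $\sum_pw(p)^2\ll xL^{17}$, Cauchy's inequality shows that there are at least $xL^{-O(1)}$ of them. Finally replace $x$ by $x/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
It is enough to treat $q\sim Q$, one sign $\varepsilon$, and $K\ge1$. Apply Theorem~\ref{th:3} with $\cH=\{0\}$, $k=1$ and $x=(2Q)^{1/\theta}$. Suppose that some class other than $0$ and $-d$ modulo $q$ contains no prime $p\le3x$ with $\lambda(p+d)=\varepsilon$. Then $q$ contributes at least $W/q$ to \eqref{eq:level}. This can happen for at most $2QL^{-K}$ primes $q\sim Q$.
\end{proof}

\section{Proof of Theorem~\ref{th:4}}

We follow Pintz's argument \cite{Pin1}, using the weights of \cite{May} in the smooth form of \cite{Pol}. Let $(h_1,\dots,h_6)=(0,4,6,10,12,16)$, which is admissible. Let $P$ be the product of the primes up to $\log\log\log x$. All sums below are over $n\sim x$ in a fixed class modulo $P$ on which every $n+h_i$ is coprime to $P$. For smooth, compactly supported $F:[0,\infty)\to\mathbb R$, put
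\[
\Lambda_F(n)=\sum_{e\mid n}\mu(e)F\Bigl(\frac{\log e}L\Bigr),\qquad
\mathfrak X=\frac xP\Bigl(\frac P{\varphi(P)L}\Bigr)^6 .
\]
Suppose that the right endpoints of the supports of $F_1,G_1,\dots,F_6,G_6$ have sum less than $1/2$. By \cite[Theorems 3.5, 3.6 and Proposition 4.2]{Pol}, we have
\begin{equation}\label{eq:pol}
\sum_n\prod_{i=1}^6\Lambda_{F_i}(n+h_i)\Lambda_{G_i}(n+h_i)
=\Bigl(\prod_{i=1}^6\int_0^\infty F_i'G_i'+o(1)\Bigr)\mathfrak X ,
\end{equation}
together with two variants. If $n+h_j$ is required to be prime, the $j$th integral is replaced by $F_j(0)G_j(0)$. The terms in which some $P^-(n+h_j)\le x^\eta$ have absolute sum $O(\eta\mathfrak X)$.

Maynard's inequality $M_5>2$ \cite[Proposition 4.3]{May}, with the approximation of \cite[\S5.1]{Pol}, provides a real linear combination $\Lambda^*(n)$ of products $\prod_{i\le5}\Lambda_{F_i}(n+h_i)$ with two properties. In each product the right endpoints have sum less than $1/4$. Under the weight $\Lambda^*(n)^2$, the mean number of primes among $n+h_1,\dots,n+h_5$ tends to a limit $1/2+\delta$ with $\delta>0$.

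Take $G$ with $G(0)=1$ and sufficiently small support, and put $a_n=\Lambda^*(n)^2\Lambda_G(n+16)^2$. By \eqref{eq:pol} and its first variant, this mean has the same limit under the weight $a_n$. By Lemma~\ref{lem:BV}, $\sum_na_n\lambda(n+16)=o(\mathfrak X)$. Therefore
\[
\sum_na_n\Bigl(\sum_{i=1}^51_{n+h_i\text{ prime}}+\frac{1-\lambda(n+16)}2-1\Bigr)
=(\delta+o(1))\sum_na_n\gg\mathfrak X .
\]
For small fixed $\eta$, the sum stays positive when we keep only those $n$ with $P^-(n+h_i)>x^\eta$ for all $i$. For one such $n$ the bracket is positive. Then there are $i<j$ such that $n+h_i$ is prime and $\lambda(n+h_j)=-1$. The difference $h_j-h_i$ is even and at most $16$, and one of its values occurs for arbitrarily large $x$. \qed

\section{Concluding remarks}

Theorem~\ref{th:3} is not a Bombieri--Vinogradov theorem for $\lambda(p+d)$ over all primes. The weight $w$ lives on primes for which $p+d$ has an unusually large number of prime factors, and the proof needs them. The factors from $\mathcal A$ make the boundaries scarce, and those from $\mathcal G$ and the $\cB_j$ keep the determinants small. For the same reason the count in Theorem~\ref{th:1} is smaller than the expected one by a power of $\log x$.

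The level $\theta$ has order $2^{-s}$, and $s$ grows with $k$ and $K$. This is enough for almost primes. It is not enough for the Maynard--Tao method, so we do not obtain bounded gaps between primes with a prescribed value of $\lambda(p+d)$.

The main question left open here is whether Theorem~\ref{th:1} holds for nonzero $d\in\cH$. In the simplest case this asks for infinitely many primes with $\lambda(p+2)=-1$ and $P^-(p+2)>p^c$. Our saving comes from about $\log\log x$ prime factors of $p+d$, and it disappears when their number is bounded.

\begin{thebibliography}{OAI2}
\small
\bibitem[Che]{Che} J. R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, \emph{Sci. Sinica} 16 (1973), 157--176.
\bibitem[HR]{HR} H. A. Helfgott, M. Radziwi\l\l, Expansion, divisibility and parity, arXiv:2103.06853.
\bibitem[Hug]{Hug} S. D. Hughes, Two-point Chowla and multiplicative functions at shifted primes, arXiv:2612.15815.
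\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[Lic]{Lic} J. D. Lichtman, Improved bounds for the binary Chowla conjecture, arXiv:2611.28392.
\bibitem[LWW]{LWW} G. L\"u, Z. Wang, J. Wu, On the Hardy--Littlewood--Chowla conjecture, arXiv:2610.20242.
\bibitem[May]{May} J. Maynard, Small gaps between primes, \emph{Ann. of Math.} 181 (2015), 383--413.
\bibitem[MV]{MV} M. R. Murty, A. Vatwani, Twin primes and the parity problem, \emph{J. Number Theory} 180 (2017), 643--659.
\bibitem[OAI1]{OAI1} OpenAI, Prime predecessors with an even number of prime factors, preprint, 2026, github.com/openai/math.
\bibitem[OAI2]{OAI2} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, 2026.
\bibitem[Pil]{Pil} C. Pilatte, Improved bounds for the two-point logarithmic Chowla conjecture, arXiv:2310.19357.
\bibitem[Pin1]{Pin1} J. Pintz, An approximation to the twin prime conjecture and the parity phenomenon, arXiv:1004.1065.
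\bibitem[Pin2]{Pin2} J. Pintz, Are there arbitrarily long arithmetic progressions in the sequence of twin primes? II, arXiv:1004.1067.
\bibitem[Pol]{Pol} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \emph{Res. Math. Sci.} 1 (2014), Art.~12. Numbering as in arXiv:1407.4897.
\bibitem[Tao]{Tao} T. Tao, The logarithmically averaged Chowla and Elliott conjectures for two-point correlations, \emph{Forum Math. Pi} 4 (2016), e8.
\end{thebibliography}

\end{document}
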